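# A short proof that Clifford–Wolf homogeneous (α₁,α₂)-metrics on compact simple Lie groups are Riemannian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Deng proved that a left invariant, restrictively Clifford–Wolf homogeneous $(\alpha_1,\alpha_2)$-metric on a compact connected simple Lie group is Riemannian when one of its two defining subspaces is a Cartan subalgebra or a two-dimensional commutative subalgebra. They conjectured that no condition on the subspaces is needed. We give one short argument that proves both theorems and the conjecture. Its main step is to differentiate the equation of the indicatrix four times along a complex root vector.

## 1. Introduction

Throughout, $G$ is a compact connected Lie group with simple Lie algebra $\mathfrak g$. A left invariant Finsler metric on $G$ is given by a *Minkowski norm* $F$ on $\mathfrak g$. This is a positively 1-homogeneous function such that, away from $0$, $F$ is smooth and positive and $F^2$ has positive definite Hessian. Its *indicatrix* is $S=\{F=1\}$.

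We call $F$ an *$(\alpha_1,\alpha_2)$-metric* if there are a vector space decomposition $\mathfrak g=V_1\oplus V_2$, with $\dim V_i\ge2$, and Euclidean norms $\alpha_i$ on $V_i$, such that $F(y_1+y_2)$ depends only on $\alpha_1(y_1)$ and $\alpha_2(y_2)$ for $y_i\in V_i$. In particular $\dim\mathfrak g\ge4$, so $\mathfrak g$ has rank at least two.

A *Clifford–Wolf (CW) translation* is an isometry $\rho$ for which $d(x,\rho(x))$ is independent of $x$. The metric is *restrictively CW-homogeneous* if there is $\delta>0$ such that, whenever $d(x,x')<\delta$, some CW translation takes $x$ to $x'$.

> **Theorem.** Every left invariant, restrictively CW-homogeneous $(\alpha_1,\alpha_2)$-metric on a compact connected simple Lie group is Riemannian.

### Previous results

Berestovskii and Nikonorov [1] classified the simply connected CW-homogeneous Riemannian manifolds using Killing fields of constant length. Deng and Xu extended the link between such fields and CW translations to Finsler spaces [2]. On compact simple groups, they classified the CW-homogeneous left invariant Randers metrics [3], and showed that restrictively CW-homogeneous left invariant $(\alpha,\beta)$-metrics are Randers [5].

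For $(\alpha_1,\alpha_2)$-metrics, the best results I know are the following two cases of the Theorem, due to Xu and Deng [6].

* **$V_2$ is a Cartan subalgebra** [6, Theorem 1.1]. The proof rests on a formula for the S-curvature.
* **$V_2$ is a two-dimensional commutative subalgebra** [6, Theorem 1.2]. The proof studies the set of all Killing fields of constant length as a real analytic variety, using Whitney stratification. It also needs a Key Lemma on centralizers, proved case by case through the classification of root systems.

They stated the case of an arbitrary commutative $V_2$ as Conjecture 1.3, and the full Theorem as Conjecture 1.4. I know of no other proof of their theorems and no earlier proof of either conjecture.

### What is new

The proof below treats all decompositions at once, so it gives both theorems and both conjectures. It uses no S-curvature, stratification or case analysis of root systems, and it quotes no result from [6].

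The starting point, Lemma 1, says that translated adjoint orbits lie in $S$. This reduction is due to Deng and Xu [2, 3, 6], and we include a proof. The new ingredient is the root vector computation of Lemma 3. It shows that the curve relating $\alpha_1^2$ and $\alpha_2^2$ on $S$ is a line or a parabola. The symmetry $F(-y)=F(y)$ then excludes the parabola. Analyticity of this curve also plays a part in [5, 6]. Here it comes from an explicit formula.

Besides textbook facts, we use one classical theorem, which is also used in [6].

> **Ochiai–Takahashi theorem [4].** For a left invariant Riemannian metric on a compact connected simple Lie group $G$, the identity component of the isometry group is contained in the group of maps $x\mapsto axb$, with $a,b\in G$.

## 2. Notation

Fix an $\operatorname{Ad}$-invariant inner product $\langle\cdot,\cdot\rangle$ on $\mathfrak g$, and write $gY$ for $\operatorname{Ad}(g)Y$. Fix a Cartan subalgebra $\mathfrak t\subset\mathfrak g$ and nonzero root vectors $E_\beta\in\mathfrak g_{\mathbb C}$, so that $[H,E_\beta]=\beta(H)E_\beta$ for $H\in\mathfrak t$. Linear maps and bilinear forms are extended complex linearly and bilinearly to $\mathfrak g_{\mathbb C}$.

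**The equation of $S$.** Rescale $\alpha_i$ so that $F=\alpha_i$ on $V_i$. Put $q_i(y_1+y_2)=\alpha_i(y_i)^2$, and let $q_i(\cdot,\cdot)$ be the associated symmetric bilinear form.

Choose $e_i\in V_i$ with $F(e_i)=1$ and put $\Phi(a,b)=F(ae_1+be_2)^2$, so that $F^2=\Phi(\sqrt{q_1},\sqrt{q_2})$. The function $\Phi$ is even in each variable. The derivatives $\Phi_{aa}$ and $\Phi_{bb}$ are positive and 0-homogeneous, so they lie between two positive constants. Integrating from the axes gives the same bounds for $\Phi_a/a$ and $\Phi_b/b$ when $a,b>0$. We can therefore solve $\Phi=1$ for $a^2$ in terms of $b^2$:

$$
S=\{y:\ q_2(y)\le1,\ \ q_1(y)=f(q_2(y))\}. \tag{1}
$$

Here $f$ is continuous on $[0,1]$ and smooth on $(0,1)$, with $f(0)=1$ and $f(1)=0$. Since $f'(b^2)=-(\Phi_b/b)/(\Phi_a/a)$, there is $C>0$ such that

$$
-C\le f'\le-1/C\quad\text{on }(0,1). \tag{2}
$$

It suffices to prove $f''\equiv0$, since then $F^2=q_1+q_2$.

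**Normals.** By strong convexity, the Gauss map of $S$ with respect to $\langle\cdot,\cdot\rangle$ is a diffeomorphism onto the unit sphere. For $\xi\neq0$, let $v(\xi)$ be the point of $S$ whose outward normal has direction $\xi$. Since $S=-S$, we have $v(-\xi)=-v(\xi)$.

Let $\pi$ be the projection onto $V_2$ along $V_1$, and let $P$ be its transpose with respect to $\langle\cdot,\cdot\rangle$. Thus $P$ is a projection with nonzero kernel and nonzero image.

Suppose $v=v(\xi)\notin V_1\cup V_2$, so that $s=q_2(v)\in(0,1)$. By (1), the linear form $\langle\xi,\cdot\rangle$ is a multiple of $q_1(v,\cdot)-f'(s)q_2(v,\cdot)$. Evaluating on $\pi E$, for $E\in\mathfrak g_{\mathbb C}$, shows that

$$
\langle P\xi,E\rangle\ne0\quad\Longrightarrow\quad q_2(v,E)\neq0. \tag{3}
$$

## 3. Three lemmas

From now on, $F$ satisfies the hypotheses of the Theorem.

**Lemma 1.** *There is a proper subspace $\mathfrak k\subset\mathfrak g$ such that every $v\in S\setminus\mathfrak k$ can be written as*

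$$
v=X+W,\qquad X\ne0,\qquad \operatorname{Ad}(G)X+W\subset S. \tag{4}
$$

*Proof.* If $F$ is $\operatorname{Ad}(G)$-invariant, take $\mathfrak k=0$, $X=v$ and $W=0$. Otherwise, let $\mathfrak k$ be the Lie algebra of the proper closed subgroup $\{g:F\circ\operatorname{Ad}(g)=F\}$.

Averaging the Hessian of $F^2$ over the unit ball of each tangent space gives a left invariant Riemannian metric. Its isometry group contains the isometry group $I$ of $F$ as a closed subgroup. So $I$ is a Lie group in the topology of uniform convergence. By the Ochiai–Takahashi theorem, each Killing field $Z\in\operatorname{Lie}(I)$ has a flow of the form $x\mapsto\exp(tX)\,x\exp(tW)$. Left translations are isometries, so $W\in\mathfrak k$. Moreover,

$$
Z(e)=X+W,\qquad F(Z(x))=F(\operatorname{Ad}(x^{-1})X+W).
$$

It therefore suffices to find a Killing field of constant length with $Z(e)=v$. The condition $v\notin\mathfrak k$ then forces $X\ne0$.

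For large $j$, choose a CW translation $\rho_j$ with $\rho_j(e)=\exp(v/j)$. The displacements tend to zero, so $\rho_j\to\mathrm{id}$ in $I$. Write $\rho_j=\exp_I(\varepsilon_jZ_j)$, where $\varepsilon_j\to0^+$ and $Z_j$ has length one for a fixed norm on $\operatorname{Lie}(I)$. After passing to a subsequence, $Z_j\to Z\neq0$.

In a chart around any point $x$, we have $\rho_j(x)=x+\varepsilon_jZ(x)+o(\varepsilon_j)$ and $d(x,x+u)=F(x,u)+o(|u|)$. Hence

$$
F(Z(x))=\lim_j\frac{d(x,\rho_j(x))}{\varepsilon_j}.
$$

This is independent of $x$, and it is positive because $Z\neq0$. In exponential coordinates, $Z(e)=\lim_j v/(j\varepsilon_j)$, which is thus a positive multiple of $v$. Rescaling $Z$ finishes the proof. ∎

For each root $\beta$, define a real analytic function $h_\beta:G\times\mathfrak t\to\mathbb C$ by

$$
h_\beta(g,H)=\langle P(gH),gE_\beta\rangle .
$$

Let $R$ be the set of roots $\beta$ for which $h_\beta\not\equiv0$.

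**Lemma 2.** *For every nonzero $H\in\mathfrak t$ there is $\beta\in R$ with $\beta(H)\ne0$.*

*Proof.* Suppose that $R$ is empty. Then $P(gH)\in g\mathfrak t$ for all $g$ and $H$. Every element of $\mathfrak g$ has the form $gH$, so $[P\xi,\xi]=0$ for all $\xi$. Taking $\xi=u+u'$, with $u\in\operatorname{im}P$ and $u'\in\ker P$, gives $[\operatorname{im}P,\ker P]=0$. The subalgebra generated by $\operatorname{im}P$ is then a nonzero ideal, hence all of $\mathfrak g$. Thus $\ker P$ is central, a contradiction.

So $R\neq\emptyset$. If $n\in G$ represents an element $w$ of the Weyl group, then $h_\beta(gn,H)$ is a nonzero constant multiple of $h_{w\beta}(g,wH)$. Thus $R$ is Weyl invariant, and $\bigcap_{\beta\in R}\ker\beta$ is a proper invariant subspace of $\mathfrak t$. It is zero, because the Weyl group of a simple Lie algebra acts irreducibly. ∎

The next lemma is the heart of the proof. The idea is that a complexified adjoint orbit contains straight lines in root directions, and along a line $q_1$ and $q_2$ are polynomials of degree at most two.

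**Lemma 3.** *Let $v\in S\setminus(V_1\cup V_2)$ satisfy (4). Let $E\in\mathfrak g_{\mathbb C}$ satisfy $[X,E]=\lambda E$ with $\lambda\neq0$. Put*

$$
s=q_2(v),\qquad p=2q_2(v,E),\qquad r_i=2q_i(E,E),
$$

*and assume $p\neq0$. Then, with all derivatives of $f$ evaluated at $s$,*

$$
r_1=f'r_2+f''p^2,\qquad 3f''r_2+f'''p^2=0, \tag{5}
$$

$$
3f''f''''=5(f''')^2. \tag{6}
$$

*Proof.* Put $Y=-E/\lambda$, so that $[Y,X]=E$ and $[Y,E]=0$. Let $\bar Y$ be the conjugate of $Y$ with respect to $\mathfrak g$. For $z\in\mathbb C$ we have $zY+\bar z\bar Y\in\mathfrak g$, so by (4),

$$
y(z)=W+e^{\operatorname{ad}(zY+\bar z\bar Y)}X\in S.
$$

In the power series of $y$ in $z$ and $\bar z$, the terms free of $\bar z$ sum to

$$
W+e^{z\operatorname{ad}Y}X=v+zE .
$$

Write $\partial=\partial/\partial z$ for the Wirtinger derivative, and put $u_i(z)=q_i(y(z))$. At $z=0$ we obtain

$$
\partial u_2=p,\qquad \partial^2u_i=r_i,\qquad \partial^3u_i=\partial^4u_i=0.
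$$

By (1), the real functions $u_1,u_2$ satisfy $u_1=f(u_2)$. Apply $\partial^2$, $\partial^3$ and $\partial^4$ to this identity at $0$. The chain rule, which requires only smoothness of $f$ near $s$, gives

$$
\begin{aligned}
r_1&=f'r_2+f''p^2,\\
0&=3f''p\,r_2+f'''p^3,\\
0&=3f''r_2^2+6f'''p^2r_2+f''''p^4 .
\end{aligned}
$$

The first two equations give (5). With $\mu=r_2/p^2$, the last two give $f'''=-3\mu f''$ and $f''''=15\mu^2f''$. Both sides of (6) therefore equal $45\mu^2(f'')^2$. ∎

Equation (6) is the classical differential equation of parabolas from affine differential geometry.

## 4. Proof of the Theorem

**Step 1: Lemma 3 applies at a generic point.** Let $D$ be the set of $(g,H)\in G\times\mathfrak t$ such that

* $H$ is regular;
* $h_\beta(g,H)\ne0$ for every $\beta\in R$;
* $v(gH)\notin\mathfrak k\cup V_1\cup V_2$.

This set is open and dense. Indeed, the functions $h_\beta$ with $\beta\in R$ are nonzero analytic functions on a connected manifold, and $(g,H)\mapsto v(gH)$ is a submersion to $S$ wherever $H$ is regular.

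Let $(g,H)\in D$, and write $v=v(gH)=X+W$ as in Lemma 1. The normal $gH$ is orthogonal to the tangent space $[\mathfrak g,X]$ of the translated orbit at $v$. Hence $[gH,X]=0$. Since $H$ is regular, $X\in g\mathfrak t$.

By Lemma 2, there is $\beta\in R$ with $\lambda=\beta(g^{-1}X)\ne0$. The vector $E=gE_\beta$ satisfies $[X,E]=\lambda E$, and $q_2(v,E)\neq0$ by (3). Lemma 3 now gives:

> $(*)$ For each $(g,H)\in D$ there is $\beta\in R$ such that (5) and (6) hold for $v=v(gH)$ and $E=gE_\beta$.

The points $v(gH)$ with $(g,H)\in D$ are dense in $S$. Their $q_2$-values are therefore dense in $(0,1)$, so (6) holds on all of $(0,1)$.

**Step 2: solving the differential equation.** Suppose, for a contradiction, that $f''\not\equiv0$. Let $J$ be a component of $\{s\in(0,1):f''(s)\neq0\}$. On $J$,

$$
\bigl(|f''|^{-2/3}\bigr)''=\tfrac29\,|f''|^{-8/3}\bigl(5(f''')^2-3f''f''''\bigr)=0 .
$$

So $|f''|^{-2/3}$ is affine, and hence bounded, on $J$. Thus $f''$ cannot tend to zero at an endpoint of $J$. It follows that $J=(0,1)$ and

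$$
f''(s)=\pm(As+B)^{-3/2}
$$

for some real constants $A,B$. The function $As+B$ is positive also at $s=0$ and $s=1$, since otherwise $f'$ would be unbounded, contrary to (2).

Consequently $f$ extends analytically to a neighbourhood of $[0,1]$, and on $[0,1]$ we have $f''\ne0$ and $f'<0$. The function $q_1-f\circ q_2$ is analytic near $S$ and vanishes on $S$. Its radial derivative there is $2(q_1-f'q_2)>0$. So $S$ is an analytic hypersurface, and its Gauss map is an analytic diffeomorphism. Hence $\xi\mapsto v(\xi)$ is analytic on $\mathfrak g\setminus\{0\}$.

**Step 3: passing from $H$ to $-H$.** Fix $g$ such that the open set $D_g=\{H:(g,H)\in D\}$ is nonempty. For each $\beta\in R$, consider the two equations (5) with $v=v(gH)$ and $E=gE_\beta$. By Step 2, they are analytic equations in $H\in\mathfrak t\setminus\{0\}$. This domain is connected, because $\dim\mathfrak t\ge2$.

By $(*)$, the solution sets of these finitely many systems cover $D_g$. A finite union of proper analytic zero sets is nowhere dense. So for one $\beta\in R$, both equations hold on all of $\mathfrak t\setminus\{0\}$.

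Fix this $\beta$ and put $E=gE_\beta$. The numbers $r_i=2q_i(E,E)$ do not depend on $H$, while

$$
p(H)=2q_2(v(gH),E)
$$

is a continuous odd function of $H$. By (3), it is nonzero on $D_g$. Since $f''\ne0$, the first equation in (5) shows that $r_1$ and $r_2$ are not both zero. Write a nonzero one as $\zeta^2$, with $\zeta\in\mathbb C$.

Solving (5) gives, for every $H\neq0$,

$$
r_2=-\frac{f'''}{3f''}\,p(H)^2,\qquad
r_1=\Bigl(f''-\frac{f'f'''}{3f''}\Bigr)p(H)^2,
$$

where the derivatives are evaluated at $q_2(v(gH))$. Both coefficients are real. Hence $(p(H)/\zeta)^2$ is a nonzero real number for every $H\neq0$.

Thus $p/\zeta$ maps the connected set $\mathfrak t\setminus\{0\}$ into the union of the four open half-axes of $\mathbb C$, and so into a single one of them. This contradicts $p(-H)=-p(H)$.

Therefore $f''\equiv0$, so $F^2=q_1+q_2$ and $F$ is Riemannian. ∎

## References

1. V. N. Berestovskii and Yu. G. Nikonorov, *Clifford–Wolf homogeneous Riemannian manifolds*, J. Differential Geom. **82** (2009), 467–500.
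2. S. Deng and M. Xu, *Clifford–Wolf translations of Finsler spaces*, arXiv:1201.3714.
3. S. Deng and M. Xu, *Clifford–Wolf translations of left invariant Randers metrics on compact Lie groups*, arXiv:1204.5233.
4. T. Ochiai and T. Takahashi, *The group of isometries of a left invariant Riemannian metric on a Lie group*, Math. Ann. **223** (1976), 91–96.
5. M. Xu and S. Deng, *Clifford–Wolf homogeneous left invariant $(\alpha,\beta)$-metrics on compact semi-simple Lie groups*, arXiv:1301.1813.
6. M. Xu and S. Deng, *$(\alpha_1,\alpha_2)$-spaces and Clifford–Wolf homogeneity*, arXiv:1401.0472. Theorem and conjecture numbers refer to this version.
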